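\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Smoothing for Self-Avoiding Polymers]
{Pendants on a Chain: Quenched Disorder Smooths the Depinning of Self-Avoiding Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two polymer models on $\ZZ^d$, $d\geq 2$, with full excluded volume. One is the standard lattice model of DNA denaturation, in which two self-avoiding and mutually avoiding strands may bind at monomers of equal index. The other is a self-avoiding walk adsorbing at a wall. The binding energy of each monomer is a constant $u$ plus an i.i.d.\ random term. Without disorder, the melting transition of the first model is believed to be of first order. The known theorems on smoothing by disorder concern directed models, whose excursions are independent and have a prescribed tail. We prove that in both self-avoiding models, in every dimension and for arbitrarily weak disorder, the quenched free energy grows at most quadratically from the critical point. Thus the contact fraction is continuous there, and melting has no latent heat. No assumption is made about critical exponents of the self-avoiding walk. For the wall model with Gaussian disorder we also exclude first-order transitions at every value of $u$. In the other direction, an arbitrarily small force on the free end makes the quenched transition discontinuous in both models.
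\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}

Quenched disorder is expected to round first-order phase transitions when the disorder lives in low dimension \cite{AW90}, and the sequence of monomers along a polymer is one-dimensional. For directed polymers this expectation has been made precise. There the polymer is the trajectory of a Markov chain, rewarded for visits to one site, and the outcome depends on the probability $K(n)$ that an excursion has length $n$. Giacomin and Toninelli \cite{GT06} proved that if $K(n)$ is bounded below by a power of $n$, then the quenched free energy grows at most quadratically from the critical point. Alexander \cite{Al07} showed that some such hypothesis is needed. For a transient chain with exponentially decaying $K(n)$, as arises when a force pulls on the polymer, the quenched transition remains of first order. He left open what happens when the decay is subexponential but faster than any power. Lacoin \cite{La17} found that for $K(n)\approx \exp(-n^\zeta)$ the transition is smoothed precisely when $\zeta\leq 1/2$.

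Much of this work was motivated by the melting of DNA. Real strands are not directed, and their excluded volume is thought to be the very reason that melting is of first order in the absence of disorder. In this paper we keep the excluded volume in full. Let $d\geq 2$, and write $y(x)$ for the first coordinate of $x\in\ZZ^d$ and $z(x)$ for the last, which we call the \emph{height}. Let $c_n$ be the number of $n$-step nearest-neighbor self-avoiding walks from $0$, and let $\mu=\lim_n c_n^{1/n}$.

In the \emph{duplex model} of Causo, Coluzzi and Grassberger \cite{CCG00}, a configuration of length $N$ is a pair $\gamma=(\gamma^1,\gamma^2)$ of $N$-step self-avoiding walks from $0$ such that $\gamma^1_i\neq\gamma^2_j$ whenever $i\neq j$. An index $i$ is a \emph{contact} if $\gamma^1_i=\gamma^2_i$. In the \emph{wall model} \cite{OTW99}, a configuration is one self-avoiding walk from $0$ in the half-space $\{z\geq 0\}$, and $i$ is a contact if $z(\gamma_i)=0$. Let $\sigma\in\{1,2\}$ be the number of strands. In both models the Gibbs weight of a configuration is
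\begin{equation} \label{E:weight}
  \mu^{-\sigma N}\exp\left(\beta\sum_{i=1}^N (u+V_i)\,\delta_{\{i\text{ is a contact}\}}\right),
\end{equation}
where $\beta>0$ is the inverse temperature and the $V_i$ are i.i.d.\ with mean $0$.

Simulations of the homogeneous duplex model on $\ZZ^3$ show a first-order transition \cite{CCG00}. Kafri, Mukamel and Peliti \cite{KMP00} explained this by the exclusion between an open loop and the rest of the molecule, which raises the loop exponent slightly above $2$. Whether the jump survives sequence disorder has been debated since. Simulations of the disordered duplex model \cite{Co06} pointed to smoothing but could not exclude a first-order transition. Other studies, both numerical \cite{GM05}, \cite{CY16} and rigorous \cite{GT06}, treat instead a directed model into which the predicted loop exponent is put by hand. For the disordered wall model, the existence of the free energy and of a transition are known; see \cite{OTW99} and the survey \cite{SW04}.

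The directed theory does not transfer, for two reasons. First, excursions interact at all distances along the chain, so the partition function does not factor at contacts. Second, the cost of a long excursion is not known. The classical lower bound on the weight of a loop of length $n$, which comes from the work of Hammersley and Welsh \cite{HW62}, is $\exp(-C\sqrt n)$. This lies exactly at the threshold found in \cite{La17}. We will nevertheless prove the full quadratic smoothing inequality for both models, in every dimension. We will also show that the first-order transition of \cite{Al07} reappears under any positive force.

The idea is the one in the title. Suppose the free energy rose too quickly above the critical point. Then, as in \cite{BG04} and \cite{GT06}, at the critical point itself a sequence of $n$ monomers would contain a rare stretch, of length of order $\log n$, on which binding earns a large power of $n$. To profit from such stretches, the polymer must dispose of the monomers between them at the cost of a fixed power of $n$, without running into itself. We do not attempt this with excursions that begin and end at the wall. Instead the unbound monomers form a chain of large links, made from polygons, which runs above the wall and never touches it. Each good stretch hangs from the lowest edge of a link, like a pendant. In the duplex model two such chains, one above a plane and one below it, share their pendants. Kesten's results \cite{Ke63} provide links of polynomial cost only for a possibly sparse sequence of sizes. This is enough, because the argument needs just one large size, and the pattern theorem gives enough slack in the lengths to aim each pendant at a good stretch.

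\section{Results}

We write $\PP$ and $\EE$ for probability and expectation over the disorder. Unless stated otherwise, we assume that $V_1$ is not constant and that $M_V(t)=\EE e^{tV_1}$ is finite for all $t\in\RR$. This includes two-valued disorder, which models AT and GC base pairs. Let $Z_N(\beta,u)$ be the sum of the weights \eqref{E:weight}, let $\langle\cdot\rangle$ denote the corresponding Gibbs expectation, and let $L_N$ be the number of contacts in $\{1,\dots,N\}$. The quenched free energy is given by
\begin{equation} \label{E:freeen}
  \beta f^q(\beta,u)=\lim_N \frac1N\log Z_N(\beta,u).
\end{equation}
We show in Proposition \ref{P:exist} that this limit exists a.s.\ and in $L^1$, and is nonrandom and nonnegative. It is convex and nondecreasing in $u$. The annealed free energy $f^a(\beta,u)$ is the free energy of the system with $V_i\equiv0$ and with $u$ replaced by $u+\beta^{-1}\log M_V(\beta)$. The quenched critical point is
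\[
  u_c^q(\beta)=\sup\{u: f^q(\beta,u)=0\}.
\]
It lies in $[-\beta^{-1}\log M_V(\beta),\ \beta^{-1}\sigma\log\mu]$. The lower bound follows from Jensen's inequality, and the upper bound from considering a straight, fully bound configuration. Let $C^{q,-}(\beta,u)$ and $C^{q,+}(\beta,u)$ be the left and right derivatives of $f^q(\beta,\cdot)$. By convexity, the limit points of $\langle L_N\rangle/N$ lie between these two values a.s. When they agree, their common value is the \emph{contact fraction}.

\begin{theorem} \label{T:main}
Consider the duplex model or the wall model in dimension $d\geq2$. For each $\beta_0<\infty$ there is a constant $K$, depending only on $\beta_0$ and the law of $V_1$, such that for all $0<\beta\leq\beta_0$ and $\Delta\geq0$,
\begin{itemize}
\item[(i)] $\beta f^q(\beta,u_c^q(\beta)+\Delta)\leq Kd\,\Delta^2$;
\item[(ii)] $\beta\, C^{q,+}(\beta,u_c^q(\beta)+\Delta)\leq 4Kd\,\Delta$. In particular the quenched transition is continuous, and at $u=u_c^q(\beta)$ we have $\langle L_N\rangle/N\to0$ a.s.
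\end{itemize}
If $V_1$ is standard Gaussian, one may take $K=60$ for all $\beta$.
\end{theorem}

We have not tried to optimize the constant. The exponent is probably close to the best possible in this generality. For the homogeneous wall model on $\ZZ^3$, simulations \cite{Gr05} give a free energy exponent of about $2.07$, and by the Harris criterion weak disorder should not change it.

In a melting experiment the binding energies $u+V_i$ are fixed and the temperature varies. The next statement says that there is then no latent heat.

\begin{corollary} \label{C:latent}
In either model, fix $u$ and suppose that $f^q(\beta_m,u)=0$ for some $\beta_m>0$. Then $f^q(\beta,u)=O((\beta-\beta_m)^2)$ as $\beta\to\beta_m$.
\end{corollary}

Theorem \ref{T:main} does not exclude a first-order transition inside the pinned phase. For directed models with power-law excursions this is excluded in \cite{GT06b}, by means of the renewal structure. For the wall model we have the following analog of the theorem of Aizenman and Wehr \cite{AW90}.

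\begin{theorem} \label{T:everywhere}
Consider the wall model in dimension $d\geq2$ with standard Gaussian disorder. For every $\beta>0$, the function $f^q(\beta,\cdot)$ is continuously differentiable on $\RR$. Thus the contact fraction exists and is continuous at every $u$.
\end{theorem}

We turn to the effect of a force $g>0$. Multiply \eqref{E:weight} by $e^{gz(\gamma_N)}$ in the wall model, and by $e^{g(z(\gamma^1_N)-z(\gamma^2_N))}$ in the duplex model, where the force unzips the strands. Denote the resulting free energies by $f^q_g$ and $f^a_g$. By submultiplicativity we may define
\[
  \lambda(g)=\lim_n\frac1n\log\sum_\gamma \mu^{-n}e^{gz(\gamma_n)},
\]
where the sum is over all $n$-step self-avoiding walks from $0$.

\begin{theorem} \label{T:force}
In either model, for $d\geq2$, $\beta>0$ and $g>0$, we have $\lambda(g)>0$ and
\begin{equation} \label{E:maxform}
  \beta f^q_g=\max(\beta f^q,\sigma\lambda(g)),\qquad \beta f^a_g=\max(\beta f^a,\sigma\lambda(g)).
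\end{equation}
Define the critical points as the values of $u$ at which these free energies begin to exceed $\sigma\lambda(g)$. Then
\begin{itemize}
\item[(i)] the quenched and annealed transitions are of first order;
\item[(ii)] the quenched critical point is strictly larger than the annealed one.
\end{itemize}
\end{theorem}

This is the self-avoiding version of the main theorem of \cite{Al07}, and is much easier than the preceding results. For the homogeneous wall model \eqref{E:maxform} is in \cite{JW13}, and the positivity of $\lambda(g)$ is in \cite{Be15}. Together, Theorems \ref{T:main} and \ref{T:force} show that the quenched depinning transition is of first order if and only if the force is positive.

We do not determine the exact order of the quenched transition, which may well be higher than two. We also do not prove the prediction that the homogeneous duplex model has a first-order transition, and we do not know whether Theorem \ref{T:everywhere} holds for the duplex model.

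\section{Proofs}

We extend $\{V_i\}$ to an i.i.d.\ sequence indexed by $\ZZ$ and write $\xi_i=\beta(u+V_i)$. The letters $c$ and $C$ denote positive constants whose values may change. The unit coordinate vectors are $e_1,\dots,e_d$, and all but $e_d$ are called horizontal. All walks are self-avoiding. The \emph{mass} of a set of walks is $\sum_\gamma\mu^{-|\gamma|}$, where $|\gamma|$ is the number of steps.

We use three facts which go back to Kesten \cite{Ke63}. Let $b_n$ be the number of $n$-step walks from $0$ with $0<y(\gamma_i)\leq y(\gamma_n)$ for all $1\leq i\leq n$.
\begin{itemize}
\item[(K1)] $\sum_n b_n\mu^{-n}=\infty$ (\cite{MS93}, Corollary 3.1.8).
\item[(K2)] The number of $(2n+1)$-step walks from $0$ to a given neighbor of $0$ is at least $cn^{-d-2}b_n^2$ (\cite{MS93}, Theorem 3.2.4).
\item[(K3)] (The pattern theorem, as formulated in \cite{DGHM16}, Section 3.) There are two walks in the cube $[0,3]^d$, called the short and the long pattern, with the following properties. They have the same endpoints, each visits every boundary vertex of the cube, and their lengths differ by $2$. Their occurrences in any walk are disjoint, and each occurrence can be exchanged for the other pattern independently of the rest. For some $c>0$ and all large $n$, the $n$-step walks from $0$ with fewer than $cn$ occurrences have mass at most $e^{-cn}$.
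\end{itemize}
As in \cite{DGHM16}, a \emph{shell} is an equivalence class of walks under these exchanges.

A \emph{link} of \emph{span} $s\geq1$ is a walk from $0$ to $se_1$ whose other vertices all satisfy $0<y<s$. Its \emph{depth} is $-\min_i z(\gamma_i)\geq0$. Links can be concatenated freely.

\begin{lemma} \label{L:links}
For arbitrarily large $n$ there are integers $s\geq n^{1/d}$ and $a\geq0$ with the following property. For every $0\leq j\leq\sqrt n$, the set $\mL_j$ of links of length $n+2j$, span $s$ and depth $a$ has mass at least $n^{-d-10}$.
\end{lemma}

\begin{proof}
By (K1), $b_m\geq m^{-2}\mu^m$ for infinitely many $m$. For such $m$, (K2) shows that there are at least $cm^{-d-7}\mu^{2m}$ polygons with $2m+2$ edges, up to translation. By symmetry, at least a fraction $1/d$ of them have their greatest coordinate width $w$ in the direction $e_1$. This width satisfies $(w+1)^d\geq 2m+2$.

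Cut such a polygon at a vertex minimizing $y$ and at a vertex maximizing $y$. This gives an outgoing arc and a returning arc. Form the walk consisting of a step $e_1$, the outgoing arc, a step $e_1$, the returning arc with its first coordinate reflected, and a last step $e_1$. This is a link of length $n_0=2m+5$ and span $2w+3\geq n_0^{1/d}$. It determines the polygon, since the two arcs are separated by its only step from level $y=w+1$ to level $y=w+2$. There are at most $n_0^2$ possible values of the pair (span, depth). Hence for some $s\geq n_0^{1/d}$ and some $a$, the links of length $n_0$, span $s$ and depth $a$ have mass at least $cn_0^{-d-9}$. By (K3), this remains true if we keep only links with at least $cn_0$ occurrences of the patterns.

An exchange of patterns alters the set of visited vertices only in the interior of a cube whose whole boundary is visited. It therefore preserves the property of being a link, as well as the span and the depth. Consider a shell with $T\geq cn_0$ occurrences. Its walks with exactly $i$ long patterns have a common length, and their mass is proportional to $\pi(i)=\binom Ti\mu^{-2i}$. Up to normalization $\pi$ is a binomial distribution. So it is unimodal, and it is at least $c\max\pi$ within distance $\sqrt{n_0}$ of its mode. Let $i_0$ correspond to length $n_0$. If $i_0$ is at most the mode, then $\pi(i_0+j)\geq c\pi(i_0)$ for all $0\leq j\leq\sqrt{n_0}$. Otherwise $\pi(i_0-j)\geq c\pi(i_0)$ for all such $j$. The shells of one of these two kinds carry at least half of the mass at length $n_0$. We take $n=n_0$ if it is the first kind, and $n=n_0-2\lfloor\sqrt{n_0}\rfloor$ if it is the second.
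\end{proof}

Since $s\geq n^{1/d}$, the lemma has the following consequence. For every $\eps>0$ there is a set of links with a common length $r$ and a common span $s_0$, whose mass is at least $e^{-\eps s_0}$. We fix such a set and call its members \emph{$\eps$-connectors}.

We next define the configurations that can be concatenated. A configuration of length $n$ is \emph{tied} if $n$ is a contact. Its endpoint is then denoted $\gamma_n$ in both models. A tied configuration is a \emph{bridge} if all its vertices satisfy $0\leq y\leq y(\gamma_n)$. It is a \emph{strict bridge} if, in addition, $y(\gamma_n)>0$ and both inequalities are strict at all indices $0<i<n$. Let $B_{[i,j]}$ and $S_{[i,j]}$ be the partition functions of bridges and strict bridges of length $j-i$, formed with $\xi_{i+1},\dots,\xi_j$. We set both equal to $1$ when $i=j$, and abbreviate $B_n=B_{[0,n]}$ and $S_n=S_{[0,n]}$.

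A concatenation of bridges is a bridge, provided that of any two consecutive ones at least one is strict. A concatenation of strict bridges is strict. Also, a strict bridge of length $n+2$ is the same thing as a bridge of length $n$ with a step $e_1$ added at each end. Thus
\begin{equation} \label{E:super}
  S_{[0,m+n]}\geq S_{[0,m]}S_{[m,m+n]},\qquad
  S_{[-1,n+1]}=\mu^{-2\sigma}e^{\xi_0+\xi_{n+1}}B_{[0,n]}.
\end{equation}
By Kingman's theorem, a.s.\ and in $L^1$,
\begin{equation} \label{E:Fdef}
  \lim_n\frac1n\log B_n=\lim_n\frac1n\log S_n=F(u):=\sup_n\frac1n\EE\log S_n.
\end{equation}

For each $\eps>0$ we have
\begin{equation} \label{E:open}
  S_{[i,j]}\geq\exp\big(-\eps(j-i)+\xi_{i+1}+\xi_{j-1}+\xi_j\big)\quad\text{whenever $j-i$ is large enough}.
\end{equation}
To see this, take $(\eps/4)$-connectors, of length $r$. Let the first strand make a step $e_1$ and $r+1$ steps up. It then follows as many connectors as the length allows, uses the fewer than $r$ spare steps in direction $e_1$, and finishes with $r+1$ steps down and a step $e_1$. In the duplex model the second strand is the mirror image in $\{z=0\}$ of any walk of the same form. This proves \eqref{E:open}, and in particular $F\geq0$.

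To compare $Z_N$ with $B_N$ we adapt the unfolding of Hammersley and Welsh \cite{HW62}. A duplex can be reflected only at a contact, so we must create contacts where they are needed. A \emph{bubble} of a duplex is an interval $[i,j]$, with $j\geq i+2$, whose endpoints are consecutive contacts. To \emph{zip} a bubble along one strand is to replace the other strand by this one on $[i,j]$. The result is again a duplex, and it occupies a subset of the original vertices.

Let $\gamma$ be a tied duplex or an arbitrary single walk, of length $n\geq1$. Let $t_0$ be the last index at which the minimum of $y$ over $\gamma$ is attained. If $k\geq0$ and $t_k<n$, let $t_{k+1}$ be the last index in $[t_k,n]$ at which the maximum (for even $k$) or the minimum (for odd $k$) of $y$ over that interval is attained. Define $t_{-1},t_{-2},\dots$ in the same way in the opposite direction, using first indices and starting with the maximum over $[0,t_0]$, until index $0$ is reached. For a duplex, whenever a newly chosen index is not a contact, we zip the bubble containing it along a strand attaining the extremum, and only then continue. We call the $t_k$ \emph{folds}. They cut $\gamma$ into \emph{pieces}, and on each piece the extreme values of $y$ are attained at the two ends. The \emph{span} of a piece is the difference of these values. The \emph{excess} of $\gamma$ is the sum of the spans minus the largest span. To \emph{unfold} $\gamma$, reverse the first coordinate of the increments in each piece along which $y$ decreases.

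\begin{lemma} \label{L:unfold}
There are at most $5\sqrt n$ folds. Unfolding turns a tied configuration into a bridge, which has the same contacts apart from those created by zipping. For single walks, unfolding preserves self-avoidance and heights. The image satisfies $0\leq y\leq y(\gamma_n)$, and it has at most $2(n+1)e^{C\sqrt x}$ preimages of excess at most $x$.
\end{lemma}

\begin{proof}
Zipping only removes vertices, and it never removes a contact, so it does not affect the extremal property of an earlier fold. By the choice of last and first indices, the spans strictly decrease as we move away from $t_0$ in either direction, except that the first two spans before $t_0$ may be equal. The spans sum to at most $n$, so there are at most $2\sqrt{2n}+2\leq5\sqrt n$ folds.

After unfolding, the pieces occupy consecutive slabs. At each fold, one of the two adjacent pieces meets the common plane only at the fold vertex. So no intersections are created, and the first assertions follow.

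For a single walk, the unfolded walk and the list of spans on each side of $t_0$ determine the folds, and hence the original walk. To specify this list we give the largest span, its side, and two partitions of integers not exceeding $x$. An integer $k$ has at most $e^{C\sqrt k}$ partitions, which gives the stated bound.
\end{proof}

\begin{proposition} \label{P:exist}
In either model, $N^{-1}\log Z_N\to F(u)$ a.s.\ and in $L^1$. This holds also when $V_i\equiv0$.
\end{proposition}

\begin{proof}
Since $|\log Z_N|\leq CN+\sum_{i=1}^N|\xi_i|$, it is enough to prove a.s.\ convergence. Clearly $Z_N\geq B_N$. Let $Z^*_N$ be the partition function of tied configurations. Splitting at the last contact gives
\[
  Z_N\leq\sum_{t=0}^N Z_t^*\,\big(c_{N-t}\mu^{-(N-t)}\big)^\sigma .
\]
As $F\geq0$, it suffices to show that $\limsup_N N^{-1}\log Z_N^*\leq F$ a.s. For the wall model, Lemma \ref{L:unfold} gives $Z^*_N\leq e^{C\sqrt N}B_N$, and we are done.

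For the duplex model, fix a small $\eps>0$. Choose $K_0\geq1/\eps$ so large that for all lengths $k>K_0$, \eqref{E:open} holds and $(c_k\mu^{-k})^2\leq e^{\eps k}$. Let $K_{j+1}=K_j^4$. For each tied duplex of length $N$ there is a $j\leq1/\eps$ such that the bubbles with lengths in $(K_j,K_{j+1}]$ have total length at most $\eps N$. Zip these bubbles along the first strand. Call a bubble \emph{long} if its length exceeds $K_{j+1}$. The long bubbles separate the duplex into at most $1+N/K_j^4$ tied stretches, possibly of length $0$, whose bubbles have length at most $K_j$. Unfold each stretch. By Lemma \ref{L:unfold} and the Cauchy--Schwarz inequality, for large $N$ there are at most $10N/K_j^2$ folds in all. Each fold zips at most one bubble. So the total length zipped, including the first step, is at most $\eps N+10N/K_j\leq11\eps N$.

Record the following data: $j$, the endpoints of the long bubbles, the folds, the direction of each piece, the zipped bubbles, and the original steps of both strands in those bubbles. This amounts to marking at most $C\eps N$ indices with labels from a fixed finite set. The number of possible records is therefore at most $e^{\eta(\eps)N}$ for large $N$, where $\eta(\eps)\to0$ as $\eps\to0$. The record, the unfolded stretches and the long bubbles together determine the duplex. If $A$ is the set of contacts created by zipping, the duplexes with a given record have total weight at most
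\[
  \exp\Big(\sum_{i\in A}|\xi_i|\Big)\prod_{\text{stretches }[i,i']}B_{[i,i']}\prod_{\text{long bubbles }[i,i']}e^{\eps(i'-i)+\xi_{i'}}.
\]
By \eqref{E:open}, the factor for a long bubble is at most $e^{2\eps(i'-i)+|\xi_{i+1}|+|\xi_{i'-1}|}S_{[i,i']}$. Bridges and strict bridges now alternate, so the product of their partition functions is at most $B_N$. At most $13\eps N$ terms $|\xi_i|$ appear, each index at most once. Hence
\[
  \log Z_N^*\leq\log B_N+(\eta(\eps)+2\eps)N+\Big(13\eps N\sum_{i=1}^N\xi_i^2\Big)^{1/2}.
\]
Divide by $N$, let $N\to\infty$, and then let $\eps\to0$.
\end{proof}

Thus $F(u)=\beta f^q(\beta,u)$. The next proposition is the heart of the matter. Fractional moments were used in \cite{To08} to prove that a directed polymer is depinned. Here we need an implication in the opposite direction.

\begin{proposition} \label{P:moment}
Let $\theta=1/(120d)$. In either model, if $F(u)=0$ then $\EE S_m^\theta\leq1$ for all $m$.
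\end{proposition}

\begin{proof}
We suppose that $\EE S_m^\theta>1$ for some $m$, and show that $F(u)>0$.

\emph{Step 1. Blocks.} Let $S_m(x)$ be the contribution to $S_m$ of strict bridges ending at $x$. By \eqref{E:super} and independence, $\EE S_{km}^\theta$ grows exponentially in $k$. Also $S_{km}^\theta\leq\sum_xS_{km}(x)^\theta$, and this sum has polynomially many nonzero terms. So after enlarging $m$ we have $\EE S_m(x)^\theta>1$ for some $x$. By symmetry the same holds for the point $\bar x$ obtained by changing the signs of all coordinates of $x$ except the first. (In the wall model $z(x)=0$, so only horizontal reflections are needed.) Concatenating the two kinds of bridges and doubling $m$, we obtain integers $m$ and $b\geq2$ such that
\[
  Y=S_m(be_1)\quad\text{satisfies}\quad\kappa:=\log\EE Y^\theta>0 .
\]
We call the strict bridges counted by $Y$ \emph{blocks}. Their heights lie in $[-m,m]$. Since $|\log Y|\leq C+\sum_{i=1}^m|\xi_i|$, all moments of $\log Y$ used below are finite.

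Fix $\eps=\kappa/(8b)$, and take $\eps$-connectors of length $r$ and span $s_0$. Let
\[
  H_1=m+r+1,\qquad H=m+2r+2 .
\]
Finally let $n$ be large, with $s$, $a$ and $\mL_j$ as in Lemma \ref{L:links}, and let $J=\lfloor\sqrt n\rfloor$. In the rest of the proof, constants do not depend on $n$.

\emph{Step 2. Good stretches.} Let $t$ be the mean of $\log Y$ under the law with density $e^{-\kappa}Y^\theta$. The relative entropy of this law is $I=\theta t-\kappa\geq0$. Set
\[
  k=\left\lfloor\frac{\log n}{3(I+\kappa/2)}\right\rfloor,\qquad M=\lceil n^{1/3}\rceil\geq e^{k(I+\kappa/2)}.
\]
Let $\Sigma_1,\dots,\Sigma_M$ be independent, each a sum of $k$ independent copies of $\log Y$. By the weak law of large numbers under the tilted law, for large $n$,
\[
  \PP\big(|\Sigma_1-kt|\leq k\kappa/4\big)\geq\tfrac12e^{k\kappa-\theta k(t+\kappa/4)}\geq\tfrac12e^{-k(I+\kappa/4)}.
\]
So $\max_l\Sigma_l\geq k(t-\kappa/4)$ with probability tending to $1$. On the exceptional event we bound the maximum below by $\Sigma_1$, whose $L^2$ norm is $O(k)$. This gives
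\begin{equation} \label{E:gain}
  \EE\max_{l\leq M}\Sigma_l\geq k(t-\kappa/4)-o(k).
\end{equation}

\emph{Step 3. The chain.} Every link has a horizontal edge at its lowest height. Indeed, if the depth is $0$ then the first edge will do. Otherwise a lowest vertex lies on two edges of the link, and at most one of them is vertical. For links in $\mL_0$ there are at most $Cn^d$ possibilities for the index, position and direction of such an edge. Hence there are an index $i^*$, a vertex $v$ of height $-a$, a horizontal unit vector $e$, and a set $\mL^*\subset\mL_0$ of mass at least $n^{-2d-11}$, such that
\[
  \gamma_{i^*}=v,\qquad\gamma_{i^*+1}=v+e\qquad\text{for all }\gamma\in\mL^*.
\]

The first strand begins with $H+a$ steps straight up. It then goes through a sequence of \emph{periods}. In each period it follows a link from $\mL_j$, a link from $\mL^*$, and a link from $\mL_{J-j}$, where $j$ will be chosen separately for each period. These links stay at heights at least $H$. The marked edge of the middle link is at height exactly $H$.

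\emph{Step 4. The pendant.} We replace the marked edge in each period by a detour below height $H$. Continue to write $v$ for the starting point of this edge, and put $w(x)=(x-v)\cdot e$. Blocks and connectors can be turned to point in direction $e$ or $-e$ by lattice symmetries fixing $e_d$. The detour has five parts.
\begin{itemize}
\item[(a)] Descend vertically from $v$ to height $0$.
\item[(b)] Follow $k$ blocks in direction $e$, arriving at $w=kb$ at height $0$.
\item[(c)] Ascend vertically to height $H_1$.
\item[(d)] Return to $w=1$ by $\lfloor(kb-1)/s_0\rfloor$ connectors in direction $-e$, followed by fewer than $s_0$ straight steps.
\item[(e)] Ascend vertically to height $H$, arriving at $v+e$.
\end{itemize}
Parts (a), (c) and (e) lie in the planes $w=0$, $w=kb$ and $w=1$ respectively, and (e) lies above height $m$. The interior vertices of (b) satisfy $0<w<kb$ and $|z|\leq m$. Those of (d) satisfy $1<w<kb$ and $m<z<H$. So the five parts avoid each other, and the detour meets the links only at its endpoints.

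The detour stays within horizontal distance $C\log n$ of $v$. The points $v$ of different periods are at distance at least $s\geq n^{1/d}$ from each other and from the initial vertical segment. For large $n$ we therefore obtain a self-avoiding walk, and in the wall model a valid configuration.

In the duplex model, part (b) is traversed by both strands, since a block is a duplex. Outside (b), the second strand is the mirror image in $\{z=0\}$ of a walk of the same form. It uses the same values of $j$, but its links and connectors are chosen independently of those of the first strand. The lengths, the spans, $i^*$, $v$ and $e$ are all fixed, so the two strands reach the start of (b) at the same vertex and at the same index. Outside (b), apart from the origin, the first strand has positive height and the second has negative height. The strands thus form a valid duplex.

In both models, the only contacts in a period are the last index of (a) and the contacts of the blocks.

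\emph{Step 5. The balance.} The length $P$ of a period does not depend on $j$. Counting from the start of the period, part (b) begins at index $T_j=n+2j+i^*+H$ and has length $km$. We allow the $M$ values
\[
  j\in\{0,km,2km,\dots,(M-1)km\},
\]
which are at most $J$ for large $n$. For these values the intervals $[T_j,T_j+km]$ are disjoint. The logarithms of the total weights of part (b) are therefore distributed as $\Sigma_1,\dots,\Sigma_M$. In each period we choose a $j$ for which this weight is largest. The choice is independent of the variables $\xi_{T_j}$, so the contact at the end of (a) contributes $\beta u$ to the expected logarithm of the weight.

For each strand, the three links have total mass at least $n^{-(4d+31)}$, and the connectors have total mass at least $e^{-\eps kb}$. The number of remaining steps outside (b) is bounded. Different choices of links, connectors and blocks give different configurations. Since $\sigma(4d+31)\leq39d$, it follows from \eqref{E:gain} that the expected logarithm of the weight of a period is at least
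\[
  G=k(t-\kappa/4)-39d\log n-2\eps kb-o(k).
\]
By the choice of $k$ and $\theta$,
\[
  39d\log n\leq117d(k+1)(I+\kappa/2)\leq k\Big(t-\frac{\kappa}{2\theta}\Big)+C .
\]
Hence $G\geq k\kappa(\theta^{-1}-1)/2-o(k)$, which is positive for large $n$. Fix such an $n$ and use $p$ periods. Then
\[
  \EE\log Z_{H+a+pP}\geq pG-\sigma(H+a)\log\mu .
\]
Letting $p\to\infty$ gives $F(u)\geq G/P>0$.
\end{proof}

The last ingredient compares a shift of $u$ with a tilt of the disorder. Such comparisons appear in \cite{GT06} and \cite{CdH13}. We include a short proof of the version we need.

\begin{lemma} \label{L:tilt}
There are $K_1<\infty$ and $\Delta_0>0$, depending only on $\beta_0$ and the law of $V_1$, such that for $\beta\leq\beta_0$, $0<\theta\leq1$, $0\leq\Delta\leq\Delta_0$ and all $n$ and $u$,
\[
  \theta\,\EE\log S_n(u+\Delta)\leq\log\EE\big[S_n(u)^\theta\big]+K_1n\Delta^2 .
\]
For standard Gaussian disorder one may take $K_1=1/2$ and $\Delta_0=\infty$.
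\end{lemma}

\begin{proof}
Under $\EE_\delta$, let the $V_i$ be i.i.d.\ with their law tilted by $e^{\delta V_i}/M_V(\delta)$. Put $\phi(\delta,u)=\EE_\delta\log S_n(u)$. The entropy inequality gives
\begin{equation} \label{E:entropy}
  \theta\phi(\delta,u)\leq\log\EE\big[S_n(u)^\theta\big]+nh(\delta),
\end{equation}
where $h(\delta)=\delta(\log M_V)'(\delta)-\log M_V(\delta)$ is at most $C\delta^2$ for $\delta\in[0,1]$. In the Gaussian case $h(\delta)=\delta^2/2$ and $\phi(\delta,u)=\phi(0,u+\delta)$, so we are done.

In general, fix all variables except $V_i=x$. Then $\log S_n=\psi(x)=\log(A+A'e^{\beta x})$ with $A\geq0$ and $A'>0$. The function $\psi'$ is positive, and $|(\log\psi')'|\leq\beta$. With $V$ and $V'$ two independent copies of $V_i$,
\begin{align*}
  \mathrm{Cov}_\delta(V,\psi(V))&=\tfrac12\EE_\delta\big[(V-V')(\psi(V)-\psi(V'))\big]\\
  &\geq\tfrac12\psi'(0)\,\EE_\delta\big[(V-V')^2e^{-\beta_0(|V|+|V'|)}\big],
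\end{align*}
while $\EE_\delta\psi'(V)\leq\psi'(0)\EE_\delta e^{\beta_0|V|}$. Since $V$ is not constant, it follows that $\mathrm{Cov}_\delta(V,\psi(V))\geq c\,\EE_\delta\psi'(V)$, uniformly in $\delta\in[0,1]$. Averaging over the other variables and summing over $i$ gives $\partial_\delta\phi\geq c\,\partial_u\phi$. Integrating along the segment from $(0,u+c\delta)$ to $(\delta,u)$, we get $\phi(0,u+c\delta)\leq\phi(\delta,u)$. The lemma now follows from \eqref{E:entropy} with $\delta=\Delta/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $u_c=u_c^q(\beta)$. By continuity, $F(u_c)=0$. Proposition \ref{P:moment}, Lemma \ref{L:tilt} and \eqref{E:Fdef} give
\[
  F(u_c+\Delta)\leq120d\,K_1\Delta^2\quad\text{for }0\leq\Delta\leq\Delta_0 .
\]
For $\Delta>\Delta_0$ we have $F(u_c+\Delta)\leq\beta\Delta\leq\beta_0\Delta^2/\Delta_0$. This proves (i), with $K=60$ in the Gaussian case. For $\Delta>0$, convexity gives $\beta C^{q,+}(\beta,u_c+\Delta)\leq F(u_c+2\Delta)/\Delta\leq4Kd\Delta$. The case $\Delta=0$ follows by monotonicity, so (ii) holds.
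\end{proof}

\begin{proof}[Proof of Corollary \ref{C:latent}]
The function $\beta f^q$ is nonnegative and jointly convex in $(\beta,\beta u)$, so its zero set is convex in these variables. Hence $\beta u_c^q(\beta)$ is a finite concave function of $\beta>0$, and $u_c^q$ is locally Lipschitz. Since $u\leq u_c^q(\beta_m)$, we have $u-u_c^q(\beta)\leq C|\beta-\beta_m|$ near $\beta_m$. Now apply Theorem \ref{T:main}(i).
\end{proof}

For Theorem \ref{T:everywhere} we compare the cost of unfolding $n$ steps with the fluctuations of the disorder, which are of order $\sqrt n$. We therefore need the cost to be $o(\sqrt n)$. For the free walk, Hutchcroft \cite{Hu18} obtained such an improvement from sub-ballisticity. We instead use the ergodic theorem, which works whether or not the polymer is ballistic.

\begin{proof}[Proof of Theorem \ref{T:everywhere}]
A differentiable convex function is continuously differentiable. So by Theorem \ref{T:main} it suffices to show that $C^{q,-}(\beta,u)=C^{q,+}(\beta,u)$ for each $u>u_c^q(\beta)$. Fix such a $u$, call these two values $\rho_-$ and $\rho_+$, and let $G_n(x)=\EE\log B_n(u+x)$. We claim that for $\rho\in\{\rho_-,\rho_+\}$ and every real $\tau$,
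\begin{equation} \label{E:claim}
  G_n(\tau/\sqrt n)\geq nF(u)+\beta\rho\tau\sqrt n-o(\sqrt n).
\end{equation}

Suppose this holds. By \eqref{E:super} and \eqref{E:Fdef}, $G_n(0)\leq nF(u)+C$. So for $\tau>0$,
\[
  G_n(\tau/\sqrt n)+G_n(-\tau/\sqrt n)-2G_n(0)\geq\beta(\rho_+-\rho_-)\tau\sqrt n-o(\sqrt n).
\]
On the other hand, $G_n'$ is $\beta$ times the expected number of contacts of a bridge, and that number is at most $n$. Shifting $u$ is the same as shifting all the $V_i$, so Gaussian integration by parts gives $G_n''\leq\beta n\,\EE|\sum_{i=1}^nV_i|\leq\beta n^{3/2}$. The left side above is therefore at most $\beta\tau^2\sqrt n$. Thus $\rho_+-\rho_-\leq\tau$ for every $\tau>0$, as required. It remains to prove \eqref{E:claim}.

\emph{Step 1. Most segments have small excess.} By convexity we can choose $u_k\to u$ and $N_k\to\infty$ such that, in the systems with parameters $(N_k,u_k)$,
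\[
  N_k^{-1}\EE\log Z_{N_k}\to F(u),\qquad N_k^{-1}\EE\langle L_{N_k}\rangle\to\rho .
\]
Consider the increments of $y(\gamma_i)$ under the disorder-averaged Gibbs measure, seen from a uniformly chosen index. Along a subsequence their laws converge to a stationary law $Q$ on sequences with values in $\{-1,0,1\}$. Let $y_i$ denote the partial sums under $Q$. Fix $\eps>0$, and call a segment of $n$ steps \emph{bad} if one of its subsegments has excess greater than $\eps n$. This depends only on the increments of $y$. We show that $p_n=Q([0,n]\text{ is bad})$ tends to $0$.

By the ergodic theorem, $y_i/i$ converges $Q$-a.s.\ to a shift-invariant limit $v$. Hence $\eta_n=\max_{i\leq n}|y_i-vi|=o(n)$ a.s. If $v\neq0$, then in any subinterval of $[0,n]$ the minimum of $y$ can be attained only within $2\eta_n/|v|$ of one end, and the maximum only within the same distance of the other end. So all pieces but one have total length at most $4\eta_n/|v|$, and the excess is $o(n)$ uniformly over subintervals.

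To treat $v=0$, fix an integer $r$. The span of a piece is at most $2r$ plus the sum of $|y_{(j+1)r}-y_{jr}|$ over the intervals $[jr,(j+1)r]$ contained in that piece. So every subsegment of $[0,n]$ has excess at most
\[
  10r\sqrt n+\sum_{0\leq j<n/r}|y_{(j+1)r}-y_{jr}| .
\]
Divide by $n$ and take the expectation on the event $\{v=0\}$. As $n\to\infty$ this tends to $E^Q(|y_r|/r;\,v=0)$, which tends to $0$ as $r\to\infty$. Hence $p_n\to0$.

\emph{Step 2. Segments are comparable to bridges.} In this step all partition functions have parameter $u+\tau/\sqrt n$. Describe a segment of $n$ steps by its increments and by the minimum of $n+1$ and its initial height. These data determine its contacts. Let $\bar Z$ be the sum of the weights \eqref{E:weight} over all such descriptions on $[0,n]$, and let $\bar Z'$ be the sum over those that are not bad. We show that
\begin{equation} \label{E:segments}
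  \bar Z\leq e^{C\sqrt n+\Xi}B_n,\qquad\bar Z'\leq e^{C\sqrt{\eps n}+\Xi}B_n,\qquad\EE\,\Xi=O(\log n),
\end{equation}
where $C$ does not depend on $\eps$. Let $\xi^*=\max_{1\leq i\leq n}|\xi_i|$, and put
\[
  \Xi_1=\max_{0\leq t\leq n}\log\frac{c_t\mu^{-t}}{S_{[0,t]}},\qquad
  \Xi_2=\max_{0\leq t\leq n}\log\frac{c_{n-t}\mu^{-(n-t)}}{S_{[t,n]}} .
\]
Consider the segments whose first and last indices at height $0$ are $t$ and $t'$. The initial parts have total weight at most $e^{\xi^*+\Xi_1}S_{[0,t]}$, and the final parts at most $e^{\Xi_2}S_{[t',n]}$. By Lemma \ref{L:unfold}, the middle parts have total weight at most $2(n+1)e^{C\sqrt x}B_{[t,t']}$. Here $x=n$ in general, and $x=\eps n$ for segments that are not bad. Moreover $S_{[0,t]}B_{[t,t']}S_{[t',n]}\leq B_n$. Segments that never reach height $0$ contribute at most $(n+2)e^{\Xi_1}B_n$. Summing over $t$ and $t'$ gives the first two bounds in \eqref{E:segments}, with $\Xi=\Xi_1+\Xi_2+\xi^*+C\log n$.

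To bound $\EE\,\Xi_1$, fix $u'\in(u_c^q(\beta),u)$, and choose $m$ and $\eta>0$ with $\EE\log S_m(u')>\eta m$. For large $n$, monotonicity in $u$ lets us bound $S_{[0,t]}$ below by its value at $u'$. Cut $[0,t]$ into intervals of length $m$, and use a straight bridge on the remainder. Since $\log(c_t\mu^{-t})\leq\eta t+C$, we find that $\Xi_1$ is at most $C+m\xi^*$ plus the supremum of a fixed random walk with negative drift and steps of finite variance. Such a supremum has finite mean, and $\EE\,\xi^*=O(\log n)$. The same argument applies to $\Xi_2$, so \eqref{E:segments} holds.

\emph{Step 3. Entropy.} Fix the disorder. Let $\nu$ be the Gibbs measure with parameters $N=N_k$ and $u_k$, and let $\mathcal H(\nu)$ be its Shannon entropy. With $\xi_i$ evaluated at $u+\tau/\sqrt n$, we have
\begin{align} \label{E:gibbs}
  \log Z_N(u_k)&+\beta\big(u+\tau/\sqrt n-u_k\big)\langle L_N\rangle\\
  &=\mathcal H(\nu)-N\log\mu+\Big\langle\sum_{i=1}^N\xi_i\delta_{\{i\text{ is a contact}\}}\Big\rangle. \notag
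\end{align}
Cut $[0,N]$ into segments of length $n$ and two end pieces of length less than $n$. Entropy is subadditive, so the right side of \eqref{E:gibbs} is at most the sum of the corresponding expressions for the segments, plus a term of expectation $O(n)$ from the ends.

Suppose that a segment is bad with $\nu$-probability $p$. Condition on whether it is bad, and apply the Gibbs variational inequality and \eqref{E:segments}. Its contribution is then at most
\[
  \log2+(1-p)\log\bar Z'+p\log\bar Z\leq\log2+\log B_n+\Xi+C\sqrt{\eps n}+Cp\sqrt n,
\]
where each quantity is formed with the disorder of that segment. Now take expectations, average over the $n$ possible positions of the cuts, multiply by $n/N_k$, and let $k\to\infty$. We obtain
\[
  nF(u)+\beta\rho\tau\sqrt n\leq G_n(\tau/\sqrt n)+O(\log n)+C\big(\sqrt\eps+p_n\big)\sqrt n .
\]
Since $p_n\to0$ and $\eps$ is arbitrary, this proves \eqref{E:claim}.
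\end{proof}

\begin{proof}[Proof of Theorem \ref{T:force}]
Take $\eps<g$ and concatenate $\eps$-connectors turned to point upward. This shows that $\lambda(g)\geq(g-\eps)s_0/r>0$.

The force factor equals $1$ for a tied configuration. Splitting at the last contact therefore gives the upper bound in \eqref{E:maxform}, and restricting to bridges gives $f^q_g\geq f^q$. For the other lower bound, unfold a free walk as in Lemma \ref{L:unfold}, with $z$ in place of $y$. This does not lower its endpoint, and each image has at most $e^{C\sqrt N}$ preimages. Adding an initial upward step, we see that the $N$-step walks with positive height after index $0$ have total weight $e^{N\lambda(g)+o(N)}$. In the duplex model we pair such a walk with the mirror image of another. These configurations have no contacts after index $0$, so $\beta f^q_g\geq\sigma\lambda(g)$. The same argument applies to the annealed system, which is homogeneous. This proves \eqref{E:maxform}.

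Let $u^*$ solve $F(u^*)=\sigma\lambda(g)$. Since $F$ is convex, and is $0$ at $u_c^q(\beta)<u^*$, its right derivative at $u^*$ is positive. By \eqref{E:maxform}, $f^q_g$ is constant to the left of $u^*$. The same reasoning applies to $f^a_g$, and (i) follows.

Finally, $\EE S_n$ is the partition function of strict bridges in the annealed system, so $\log\EE S_n(u^*)\leq n\beta f^a(\beta,u^*)$. Lemma \ref{L:tilt} with $\theta=1$ then gives, for small $\Delta>0$,
\[
  \beta f^a(\beta,u^*)\geq F(u^*+\Delta)-K_1\Delta^2>F(u^*)=\sigma\lambda(g).
\]
By continuity of $f^a$, the annealed critical point is strictly less than $u^*$. This proves (ii).
\end{proof}

\end{document}
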